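\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\tikzset{ext/.style={circle,draw,inner sep=2pt},int/.style={circle,draw,fill,inner sep=1.6pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fG}{\mathsf{fG}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\FreeLie}{\mathrm{FreeLie}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\Bar}{\mathtt{B}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Stable graph cohomology in odd dimensions by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

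\begin{abstract}
We give a short proof of the vanishing and Koszulness theorems of Brun and Willwacher for the graph complexes attached to connected sums of $S^m\times S^{m+1}$. The lower bound follows from an induction on rooted graphs, and the two stable bounds follow from one Cauchy--Schwarz estimate. No invariant theory and no earlier computation of graph cohomology is used. The stable ranges improve by one.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m\geq 1$ and $g\geq 0$, and write $W_{g,1}$ for the complement of a disk in $\#^g S^m\times S^{m+1}$. Brun and Willwacher \cite{BW} study a dg Lie algebra $\GC_{(g),1}$ attached to this manifold. It is built from connected graphs with vertices of valence at least three, decorated by $\bar H_\bullet(W_{g,1})$. The differential splits vertices and glues pairs of decorations into edges. Definitions are given in section \ref{sec:GCs}.

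A graph with $e$ edges, $n$ vertices and $D$ decorations has \emph{weight} $W=2(e-n)+D$. Its \emph{imbalance} $H$ is the number of decorations of degree $m$ minus the number of those of degree $m+1$. We write $\gr^{(W,H)}$ and $\gr^W$ for the corresponding summands. Our aim is a simpler proof of the three main theorems of \cite{BW}. The first concerns the graph cohomology.

\begin{thm}\label{thm:GC}
Let $W\geq 1$, $H\in\Z$, and put $k^L_{crit}(W,H)=-\frac W2(2m-1)+\frac H2$. Then $\gr^{(W,H)}H^k(\GC_{(g),1})$ vanishes
\begin{enumerate}[(i)]
\item for $k<k^L_{crit}(W,H)$ and all $g\geq 0$;
\item for $k>k^L_{crit}(W,H)$ and $g\geq W+1$.
\end{enumerate}
\end{thm}

The second concerns the Chevalley--Eilenberg cohomology.

\begin{thm}\label{thm:CE}
Put $k^C_{crit}(W,H)=\frac W2(2m+1)-\frac H2$. If $g\geq 3W-1$ and $k\neq k^C_{crit}(W,H)$, then
\[
\gr^{(W,H)}H^k_{CE}(\GC_{(g),1})=0.
\]
\end{thm}

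The third describes what remains. Let $V=\gr^1H(\GC_{(g),1})$, so that $\gr^1H_{CE}(\GC_{(g),1})=V^*[-1]$. Let $R\subset\wedge^2V$ be the kernel of the bracket and $R^\perp\subset S^2(V^*[-1])$ its annihilator. Set
\[
\ft_{(g),1}=\FreeLie(V)/\langle R\rangle,\qquad A_{(g),1}=S(V^*[-1])/\langle R^\perp\rangle .
\]
We shall see that $R$ and $R^\perp$ are the natural images of $\gr^2H_{CE}(\GC_{(g),1})^*$ and $\gr^2H(\GC_{(g),1})^*$, and are isomorphic to these spaces for $g\geq5$. So these are the presentations of \cite{BW}.

\begin{thm}\label{thm:Koszul}
The inclusions of the generators extend to morphisms of Lie, respectively commutative, algebras
\[
\ft_{(g),1}\to H(\GC_{(g),1}),\qquad A_{(g),1}\to H_{CE}(\GC_{(g),1})
\]
preserving weight and imbalance. Both are isomorphisms in weights $W\leq\frac{g+1}3$. In these weights the two algebras form a Koszul pair, that is, $\Bar^c(\ft_{(g),1}^c)\to A_{(g),1}$ and $\Bar^c(A_{(g),1}^c)\to\ft_{(g),1}$ are quasi-isomorphisms.
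\end{thm}

In \cite{BW} the three ranges are $g\geq W+2$, $g\geq 3W$ and $W\leq\frac g3$. The lower bound is derived there, through hairy graph complexes, from the identification of the cohomology of internally connected graphs with the Drinfeld--Kohno Lie algebra by \v Severa and Willwacher \cite{SW}. The stable bounds use the fundamental theorems of invariant theory for $\GL_g$, auxiliary complexes with several kinds of edges, and a lemma on two-colored graphs. This follows the treatment of even dimensions by Felder, Naef and Willwacher \cite{FNW}; see also Kupers and Randal-Williams \cite{KRW}. For even graph complexes with legs, the lower bound is also a consequence of Harer's computation of the virtual cohomological dimension of mapping class groups \cite{CGP}.

We replace all of this input by two direct arguments. Lemma \ref{lem:step} marks one branch of a rooted graph, after which the other branches cancel and an induction on the weight gives the lower bound. Lemma \ref{lem:laplace} shows that the Laplacian of the edge cutting differential is at least $2e(g-D)$, which gives both stable bounds at the given finite $g$.

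Several ingredients are borrowed. The filtration by the number of vertices is that of \cite{FNW,BW}. Lemma \ref{lem:root} is the familiar cancellation at an external vertex from \cite{LV,SW}, and our branches are a variant of the internally connected graphs of \cite{SW}. Undecorated graphs are handled by a transfer as in \cite{KRW}. Proving vanishing by a Laplacian goes back at least to Kostant \cite{Kostant}; see \cite{FGT} for its use on a Koszul complex. Sorting graphs by their cheapest spanning tree is the classical shelling of a graphic matroid \cite{Bj}. The passage from Theorems \ref{thm:GC} and \ref{thm:CE} to Theorem \ref{thm:Koszul} is standard Koszul duality, as in \cite{FNW}, and we include it for completeness.

\section{Notation and preliminaries}\label{sec:prelim}

The ground field is $\Q$. We write $S(-)$ for the graded symmetric algebra, $(-)^c$ for the weightwise dual, and $\Bar$, $\Bar^c$ for the bar and cobar constructions. Thus $C_{CE}(\fg)=\Bar^c(\fg^c)$.

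All our differentials lower the number of edges by one, and $H_e$ denotes homology in the part with $e$ edges. We use two standard facts throughout.
\begin{itemize}
\item If a complex has a finite filtration whose associated graded has $H_e=0$, then the complex has $H_e=0$.
\item If the composite of chain maps $X\to Y\to X$ is a nonzero scalar, then $H_e(Y)=0$ implies $H_e(X)=0$. We then call $X$ a \emph{retract} of $Y$.
\end{itemize}

Two further textbook results enter only in the proof of Theorem \ref{thm:Koszul}. Hopf's formula states that for a free Lie algebra $F$ and an ideal $N\subset[F,F]$, the second Lie algebra homology of $F/N$ is $N/[F,N]$. Moreover, the counit $\Bar^c\Bar\fg\to\fg$ is a quasi-isomorphism for every dg Lie algebra $\fg$ with a positive weight grading \cite[Section 11.3]{LoVa}.

\section{Graph complexes}\label{sec:GCs}

We recall the complexes of \cite{BW}, writing graphs as monomials. Let $U$ be a finite dimensional graded vector space with a homogeneous basis. A \emph{$U$-decorated graph} with $n\geq 1$ vertices is the product of odd symbols $t_1\cdots t_n$, each of degree $-(2m+1)$, with a monomial in the following graded commuting variables:
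\begin{itemize}
\item $y_{ij}=-y_{ji}$, of degree $2m$, representing an edge from $i$ to $j$;
\item $u^{(i)}$, of degree $|u|$, representing a decoration of the vertex $i$ by a basis element $u$ of $U$.
\end{itemize}
Graphs are identified under renumbering of the vertices. Tadpoles vanish, since $y_{ii}=0$. The valence $\val(i)$ counts the half-edges and the decorations at $i$.

Let $\fG_U$ be spanned by the graphs with all valences at least three, and let $\G_U[-1]$ be its quotient by the disconnected graphs. The differential $d_c$ is the sum of all edge contractions. To contract $y_{ij}$, delete this factor, delete $t_j$ with the sign $(-1)^j$, and replace the index $j$ by $i$ elsewhere.

Now take $U=\bar H^\bullet(W_{g,1})$, with basis $\alpha_1,\dots,\alpha_g$ in degree $m$ and $\beta_1,\dots,\beta_g$ in degree $m+1$. In this case we write $\fG$ and $\G$, and use the differential $d=d_c+d_{cut}$. Here $d_{cut}$ is the sum over all edges $y_{ij}$ of deleting that edge and multiplying the decorations from the left by
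\begin{equation}\label{equ:cut}
(-1)^{n+m}\sum_{a=1}^g\left(\alpha_a^{(i)}\beta_a^{(j)}-\beta_a^{(i)}\alpha_a^{(j)}\right).
\end{equation}
Disjoint union makes $\Q\oplus\fG=S(\G[-1])$ a dg commutative algebra. By definition, $\GC_{(g),1}$ is the dual of $\G$, its bracket is dual to the cuts that disconnect a graph, and $C_{CE}(\GC_{(g),1})=\Q\oplus\fG$.

The weight can be written as $W=\sum_i(\val(i)-2)$. Hence each weight piece is finite dimensional, and
\begin{equation}\label{equ:bounds}
n\leq W,\qquad D=W+2n-2e\leq 3W-2e.
\end{equation}
A graph with $D_\alpha$ decorations of type $\alpha$ and $D_\beta$ of type $\beta$ has $H=D_\alpha-D_\beta$, and its degree in $\fG$ is
\[
2me-(2m+1)n+mD_\alpha+(m+1)D_\beta=k^C_{crit}(W,H)-e .
\]
If it is connected, the dual graph in $\GC_{(g),1}$ has degree $1-k^C_{crit}(W,H)+e=k^L_{crit}(W,H)+e-(W-1)$. Theorems \ref{thm:GC} and \ref{thm:CE} therefore amount to the following three statements for $W\geq1$:
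\begin{align}
H_e(\gr^W\G)&=0 &&\text{for $e<W-1$,}\label{equ:lower}\\
H_e(\gr^W\G)&=0 &&\text{for $e\geq W$ and $g\geq W+1$,}\label{equ:upper}\\
H_e(\gr^W\fG)&=0 &&\text{for $e\geq 1$ and $g\geq 3W-1$.}\label{equ:CE}
\end{align}

\section{The lower bound and proof of Theorem \ref{thm:GC}(i)}

In this section the differential is $d_c$ alone, and $U$ is arbitrary. We prove the following bound.

\begin{prop}\label{prop:lower}
For every $U$ we have $H_e(\gr^W\G_U,d_c)=0$ for $e<W-1$.
\end{prop}

\subsection{Rooted graphs}

A \emph{rooted graph} is a connected $U$-decorated graph with a distinguished vertex, the root. The root may have any valence, and the other vertices are at least trivalent. When an edge at the root is contracted, the merged vertex is the new root. Contraction preserves the \emph{size}
\[
s=\val(\mathrm{root})+\sum_{i\neq \mathrm{root}}(\val(i)-2).
\]
Let $P_s$ be the complex of rooted graphs of size $s$, and $P_s^{\geq2}$ the subcomplex in which the root is at least bivalent. The only graph of size $0$ is the bare root. A graph of size $1$ is a root with one decoration and no edges.

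\begin{lemma}\label{lem:root}
The complex $P_s$ is acyclic for $s\geq2$.
\end{lemma}
\begin{proof}
As a vector space $P_s=P_s^1\oplus P_s^{\geq2}$, where in $P_s^1$ the root carries one edge and nothing else. Contracting this edge is an isomorphism $P_s^1\to P_s^{\geq2}$, whose inverse attaches a new univalent root to the old one. All other contractions preserve the two summands. So $P_s$ is the mapping cone of an isomorphism.
\end{proof}

\subsection{Marking a branch}

A \emph{branch} of a rooted graph is either a single decoration at the root, or a connected component of the complement of the root together with its edges to the root. Taken with the root, a branch $B$ is itself a rooted graph. Its size is $s(B)=k+w$, where $k\geq1$ is its contribution to the valence of the root, and $w$ is the sum of $\val(i)-2$ over its non-root vertices. The sizes of the branches add up to the size of the graph. For example, the graph
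\[
\begin{tikzpicture}
\node[ext,label=-90:{$u_3$}] (r) at (0,0) {};
\node[int,label=90:{$u_1u_2$}] (a) at (-1,.8) {};
\node[int] (b) at (.4,1) {};
\node[int] (c) at (1.3,.5) {};
\draw (r) edge (a) edge (b) edge (c) (b) edge[bend left] (c) edge[bend right] (c);
\end{tikzpicture}
\]
has three branches, with $(k,w)=(1,1)$, $(2,2)$ and $(1,0)$.

\begin{lemma}\label{lem:step}
Let $s\geq2$. Suppose that Proposition \ref{prop:lower} holds, for every $U$, on the summands with at least one decoration and weight at most $s-2$. Then $H_e(P_s^{\geq2})=0$ for $e<s-2$.
\end{lemma}
\begin{proof}
Let $M$ be spanned by the graphs $\Gamma$ of $P_s^{\geq2}$ with one marked branch $B$. Contracting an edge between $B$ and the root may break $B$ into several branches, and in that case we sum over the ways of marking one of them. With this rule, and the same signs as before, $M$ is a complex. Consider the maps
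\[
P_s^{\geq2}\to M,\quad \Gamma\mapsto\sum_B(\Gamma,B),\qquad\qquad M\to P_s^{\geq2},\quad(\Gamma,B)\mapsto s(B)\,\Gamma .
\]
The first is a chain map because each branch of a contracted graph comes from exactly one branch of $\Gamma$. The second is a chain map because the sizes of the pieces of $B$ add up to $s(B)$. The composite is multiplication by $s$, so it suffices to prove the bound for $M$.

Filter $M$ by the number $w$ of the marked branch. Contracting an edge between $B$ and the root absorbs a vertex of $B$ into the root, and hence lowers $w$. All other contractions preserve $w$ and $k$. The associated graded is therefore a direct sum of tensor products
\[
I_{k,w}\otimes P_\epsilon,\qquad k+w+\epsilon=s .
\]
Here $I_{k,w}$ is spanned by the possible marked branches, with only the edges away from the root being contracted, and $P_\epsilon$ records the rest of the graph. Since $k\geq1$, the condition that the root be at least bivalent excludes only the case $(k,\epsilon)=(1,0)$. Thus $k+\epsilon\geq2$ and $w\leq s-2$.

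By Lemma \ref{lem:root}, only $\epsilon\leq1$ contributes to homology, and then $P_\epsilon$ has no edges. If $w=0$, the marked branch is a decoration. This forces $s=2$, and there is nothing to prove. If $w\geq1$, direct the $k$ edges at the root away from it, and replace each by a new even decoration $\xi$ at its other end. This identifies $I_{k,w}$ with the summand of $\gr^w\G_{U\oplus\Q\xi}$ having exactly $k$ decorations $\xi$. By hypothesis, the homology of that summand has at least $w-1$ edges. Adding back the $k$ edges at the root, we find that homology occurs only for
\[
e\geq w-1+k=s-1-\epsilon\geq s-2. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower} and of Theorem \ref{thm:GC}(i)}

The differential $d_c$ preserves the number $D$ of decorations. We first treat $D\geq1$, by induction on $W$ and for all $U$ at once. The graphs of weight $W$ with one distinguished decoration form the complex $P^{\geq2}_{W+1}\otimes U$: remove that decoration and make its vertex the root. Distinguishing a decoration in all possible ways, and forgetting the choice, are chain maps with composite $D$. So the part of $\gr^W\G_U$ with $D$ decorations is a retract of $P_{W+1}^{\geq2}\otimes U$. Lemma \ref{lem:step} with $s=W+1$ completes the induction. Its hypothesis is empty for $W=1$.

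For $D=0$ we may take $U=0$. Define maps
\[
\gr^W\G_0\xrightarrow{\ \iota\ }P^{\geq2}_{W+2}\xrightarrow{\ \pi\ }\gr^W\G_0
\]
as follows. The map $\iota$ sums over all choices of a root $i$, with coefficient $\val(i)-2$. It is a chain map because these coefficients add when an edge is contracted. The map $\pi$ forgets the root if it is at least trivalent, and is zero otherwise. To see that $\pi$ is a chain map, consider a bivalent root $r$ with edges $y_{ir}y_{jr}$. The two contractions at $r$ leave $y_{ji}$ and $y_{ij}$ with the same sign, so they cancel under $\pi$. The other contractions leave the root bivalent. Since $\pi\iota$ is multiplication by $W$, Lemma \ref{lem:step} with $s=W+2$ proves the proposition for $D=0$ as well.

Finally, filter $(\gr^W\G,d)$ by $D$, which $d_{cut}$ raises. The associated graded is $(\gr^W\G,d_c)$, so Proposition \ref{prop:lower} gives \eqref{equ:lower}. \qed

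\section{The upper bound and proof of Theorem \ref{thm:GC}(ii)}

\subsection{A Koszul complex and its Laplacian}

Fix $n$. Exactly one of $\alpha_a$ and $\beta_a$ is even. Write $x_{ia}$ for the even one and $\theta_{ia}$ for the odd one, placed at the vertex $i$. Up to a sign depending only on $m$ and $n$, the element \eqref{equ:cut} is
\[
\omega_{ij}=\psi_{ij}-\psi_{ji},\qquad\text{where}\quad\psi_{ij}=\sum_{a=1}^g x_{ia}\theta_{ja}.
\]
For a set $E$ of pairs $p=(i,j)$ with $1\leq i<j\leq n$, let $K(E)$ be the free graded commutative algebra on all $x_{ia}$, all $\theta_{ia}$ and the $y_p$ with $p\in E$. We equip it with the differential
\[
d=\sum_{p\in E}\omega_p\,\partial_{y_p}.
\]
It is bigraded by the degree $e$ in the $y$'s and the total degree $D$ in the $x$'s and $\theta$'s.

\begin{lemma}\label{lem:laplace}
For every $E$, the complex $K(E)$ has no homology in bidegree $(e,D)$ if $e\geq1$ and $D<g$.
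\end{lemma}
\begin{proof}
Declare the monomials orthogonal, with squared norm the product of the factorials of their exponents. Then multiplication by a variable is adjoint to the left derivative in that variable. A homology class of bidegree $(e,D)$ has a representative $z$ orthogonal to the boundaries, so that $dz=d^*z=0$. We show that $z=0$.

Let $[-,-]$ denote the anticommutator. From $\partial_{y_p}y_q=y_q\partial_{y_p}+\delta_{pq}$ we get
\[
dd^*+d^*d=\sum_p\omega_p\omega_p^*+\sum_{p,q}y_q\,[\omega_p,\omega_q^*]\,\partial_{y_p}.
\]
The first sum is positive semidefinite. Put $z_{ij}=-z_{ji}=\partial_{y_{ij}}z$ for $(i,j)\in E$, and $z_{ij}=0$ for all other indices. Applying the identity to $z$ and pairing with $z$ gives
\[
0\geq\sum_{i,j,k,l}\big\langle[\psi_{ij},\psi_{kl}^*]\,z_{ij},\,z_{kl}\big\rangle .
\]
The relations $\partial_xx=1+x\partial_x$ and $\partial_\theta\theta=1-\theta\partial_\theta$ yield
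\[
[\psi_{ij},\psi_{kl}^*]=g\,\delta_{ik}\delta_{jl}+\delta_{jl}\sum_ax_{ia}\partial_{x_{ka}}-\delta_{ik}\sum_a\theta_{ja}\partial_{\theta_{la}}.
\]
With $N=\sum_{i,j}\|z_{ij}\|^2$ the inequality thus reads
\[
0\geq gN+\sum_{i,j,k,a}\big\langle\partial_{x_{ka}}z_{ij},\partial_{x_{ia}}z_{kj}\big\rangle-\sum_{i,j,l,a}\big\langle\partial_{\theta_{la}}z_{ij},\partial_{\theta_{ja}}z_{il}\big\rangle .
\]
In each of the two sums, the vectors in the second slot are a permutation of those in the first slot. By Cauchy--Schwarz, the absolute values of the two sums add up to at most
\[
\sum_{i,j}\sum_{k,a}\left(\|\partial_{x_{ka}}z_{ij}\|^2+\|\partial_{\theta_{ka}}z_{ij}\|^2\right)=DN,
\]
where the equality is Euler's identity. Euler's identity also gives $N=2e\|z\|^2$. Hence $0\geq 2e(g-D)\|z\|^2$, and $z=0$.
\end{proof}

\subsection{Connected graphs}

Let $K_n$ be $K(E)$ for the set $E$ of all pairs. Its monomials are the decorated graphs on the vertex set $\{1,\dots,n\}$. The disconnected ones span a subcomplex, and we denote the quotient by $K_n^{conn}$.

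\begin{cor}\label{cor:conn}
The complex $K_n^{conn}$ has no homology in bidegree $(e,D)$ if $e\geq n$ and $D<g$.
\end{cor}
\begin{proof}
Assign distinct powers of $2$ as costs to the pairs, so that different spanning trees have different total costs. Deleting an edge cannot lower the cost of the cheapest spanning tree of a graph. We may therefore filter $K_n^{conn}$ by this cost. The graded pieces are indexed by the trees $T$ on $\{1,\dots,n\}$.

Let $E_T$ consist of the pairs in $T$, together with the pairs that cost more than every pair on the path in $T$ between their endpoints. A graph containing $T$ has $T$ as its cheapest spanning tree if and only if it uses only pairs in $E_T$. Indeed, a pair outside $E_T$ can be exchanged for a more expensive pair of $T$. Conversely, a pair in $E_T\setminus T$ is the most expensive one on a cycle, and so is not in the cheapest tree.

The graded piece of $T$ is thus the quotient of $K(E_T)$ by the monomials not divisible by $\prod_{p\in T}y_p$. These monomials span the kernel of the surjective chain map $\prod_{p\in T}\partial_{y_p}\colon K(E_T)\to K(E_T)$. So the graded piece is isomorphic to $K(E_T)$ with $e$ shifted up by $n-1$, and Lemma \ref{lem:laplace} applies.
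\end{proof}

\subsection{Proof of Theorem \ref{thm:GC}(ii)}\label{sec:proof upper}

Filter $\gr^W\G$ by the number $n$ of vertices, which $d_c$ lowers. The associated graded carries the differential $d_{cut}$. The valence of each vertex defines a grading on $K_n^{conn}$ that is preserved by the differential. Our graded piece is obtained from $K_n^{conn}$ by taking the summand of weight $W$ with all valences at least three, and then the sign-twisted $S_n$-coinvariants. Both operations commute with homology.

If $e\geq W$ and $g\geq W+1$, then \eqref{equ:bounds} gives $e\geq n$ and $D\leq W<g$. Corollary \ref{cor:conn} now yields \eqref{equ:upper}. \qed

\section{Chevalley--Eilenberg cohomology of $\GC_{(g),1}$}

\subsection{Proof of Theorem \ref{thm:CE}}

Weight zero consists of the ground field alone. For $W\geq1$, filter $\gr^W\fG$ by the number of vertices. The graded pieces arise from $K_n$ exactly as in section \ref{sec:proof upper}. If $e\geq1$ and $g\geq3W-1$, then \eqref{equ:bounds} gives $D\leq 3W-2<g$. Lemma \ref{lem:laplace} now yields \eqref{equ:CE}. \qed

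\subsection{Proof of Theorem \ref{thm:Koszul}}

Write $L=H(\GC_{(g),1})$, $\ft=\ft_{(g),1}$ and $A=A_{(g),1}$. A graph of weight one is a single vertex with three decorations. In weight two there is an exact sequence of complexes
\[
0\to S^2(V^*[-1])\to\gr^2\fG\to\gr^2\G[-1]\to0 .
\]
Its connecting map is dual to the bracket $\wedge^2V\to\gr^2L$, and so has image $R^\perp$. Hence $R^\perp$ is the kernel of the product $S^2(V^*[-1])\to H_{CE}(\GC_{(g),1})$. Dually, $R$ is the image of $\gr^2H_{CE}(\GC_{(g),1})^*$. In particular, both morphisms of the theorem exist for all $g$, and they preserve weight and imbalance. For $g\geq5$, the middle complex has homology only for $e=0$, and the right one only for $e=1$. The long exact sequence is then short exact, which gives the isomorphisms claimed in the introduction.

From now on we consider only weights $1\leq W\leq\frac{g+1}3$. For these $g\geq W+1$, so $\gr^WL$ is concentrated in $e=W-1$ by \eqref{equ:lower} and \eqref{equ:upper}. Filter $\gr^W\fG$ by the number $c$ of connected components. The first page of the spectral sequence is the Chevalley--Eilenberg complex $\gr^WC_{CE}(L)$, and its part with $c$ factors has $e=W-c$. The $r$-th differential raises $c$ by $r$ and lowers $e$ by one, so it vanishes for $r\geq2$. Thus
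\begin{equation}\label{equ:diagonal}
\text{the cohomology of $\gr^WC_{CE}(L)$ with $c$ factors is }H_{W-c}(\gr^W\fG).
\end{equation}
By \eqref{equ:CE} this vanishes unless $c=W$.

For $c=W$, the left side of \eqref{equ:diagonal} is $S^W(V^*[-1])$ modulo the ideal generated by $R^\perp$, which is $\gr^WA$. The isomorphism is induced by the inclusion of the last filtration step $S^W(V^*[-1])\subset\gr^W\fG$. So $A\to H_{CE}(\GC_{(g),1})$ is an isomorphism in our range.

For $c=1$, the vanishing says that $L/[L,L]$ is concentrated in weight one. So $F=\FreeLie(V)$ maps onto $L$ in our range, with kernel $N$, say. For $c=2$, the vanishing and Hopf's formula say that $N/[F,N]$ is concentrated in weight two. So $N$ is generated by $R$ in our range, and $\ft\to L$ is an isomorphism there.

We may now replace $L$ by $\ft$ in \eqref{equ:diagonal}, and conclude that $\Bar^c(\ft^c)\to A$ is a quasi-isomorphism in our range. Dually, so is $A^c\to\Bar\ft$. Filtering by bracket length, so is $\Bar^c(A^c)\to\Bar^c\Bar\ft$. Composing with the counit $\Bar^c\Bar\ft\to\ft$ completes the proof. \qed

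\begin{thebibliography}{99}

\bibitem{Bj} A. Bj\"orner. The homology and shellability of matroids and geometric lattices. In \emph{Matroid Applications}, Cambridge University Press, 1992.

\bibitem{BW} S. Brun and T. Willwacher. Stable cohomology of graph complexes in odd dimensions. arXiv:2208.09358.

\bibitem{CGP} M. Chan, S. Galatius and S. Payne. Topology of moduli spaces of tropical curves with marked points. In \emph{Facets of Algebraic Geometry, Vol. I}, Cambridge University Press, 2022.

\bibitem{FNW} M. Felder, F. Naef and T. Willwacher. Stable cohomology of graph complexes. arXiv:2106.12826.

\bibitem{FGT} S. Fishel, I. Grojnowski and C. Teleman. The strong Macdonald conjecture and Hodge theory on the loop Grassmannian. arXiv:math/0411355.

\bibitem{Kostant} B. Kostant. Lie algebra cohomology and the generalized Borel--Weil theorem. \emph{Ann. of Math.} 74 (1961).

\bibitem{KRW} A. Kupers and O. Randal-Williams. On the Torelli Lie algebra. arXiv:2106.16010.

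\bibitem{LV} P. Lambrechts and I. Voli\'c. Formality of the little $N$-disks operad. \emph{Mem. Amer. Math. Soc.} 230 (2014).

\bibitem{LoVa} J.-L. Loday and B. Vallette. \emph{Algebraic Operads}. Springer, 2012.

\bibitem{SW} P. \v Severa and T. Willwacher. Equivalence of formalities of the little discs operad. arXiv:0905.1789.

\end{thebibliography}

\end{document}
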